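\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\XX}{\mathfrak X}
\newcommand{\NN}{\mathbb N}
\newcommand{\cc}{{\rm c}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Os}{\Omega_{\rm s}}
\newcommand{\Ow}{\Omega_{\rm w}}

\begin{document}

\title[Boundedness regions of modified maximal operators]{A complete description of weak and strong type inequalities for modified maximal operators on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the four sets of pairs $(k,p)$ for which the centered and non-centered modified Hardy--Littlewood maximal operators of a metric measure space, $M_k^\cc$ and $M_k$, are of strong or weak type $(p,p)$. We determine exactly which quadruples of sets occur, thereby solving the problem for varying $k$ left open by Kosz. Only two conditions have to be added to the known ones: the sets are $F_\sigma$, and the $L^1$ boundedness of $M_k^\cc$ implies that of $M_{2k+1}$. We also solve the analogous problem for boundedness from $L^{p,q}$ to $L^{p,r}$, where $1<p<\infty$, $q\le r$, and all four parameters vary. Finally, we characterize the best weak type constants, as functions of $(k,p)$, up to an absolute factor.
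\end{abstract}

\maketitle

\section{Introduction}

By a metric measure space $\XX=(X,\rho,\mu)$ we mean a metric space with a Borel measure for which every open ball $B(x,s)$ has finite positive measure. We write $|E|$ for $\mu(E)$. For $k\ge1$ the centered and non-centered \emph{modified Hardy--Littlewood maximal operators} are
\[
M_k^\cc f(x)=\sup_{s>0}\frac{1}{|B(x,ks)|}\int_{B(x,s)}|f|\,d\mu,\qquad
M_kf(x)=\sup_{B\ni x}\frac1{|kB|}\int_B|f|\,d\mu .
\]
A ball $B=B(y,s)$ is always given together with its center and radius, and $kB=B(y,ks)$.

After the work of Nazarov, Treil and Volberg \cite{NTV}, Sawano \cite{Sa} and Terasawa \cite{Te}, Stempak \cite{St1} showed that $M_2^\cc$ and $M_3$ are of weak type $(1,1)$, with constant $1$, on every such space. The numbers $2$ and $3$ cannot be lowered \cite{Sa,St2}. Kosz found all possible ranges of $p$ in the strong and weak type $(p,p)$ inequalities, first for $k=1$ (see \cite{K1}, and \cite{K2} for restricted weak type) and then for any single $k$ \cite[Theorem 1]{K3}. For varying $k$ he proved \cite[Theorem 2]{K3} that the weak type ranges can be $p>h^\cc(k)$ for $k<2$ and $p>h(k)$ for $k<3$, where $h^\cc\le h$ are arbitrary non-increasing functions. He also showed that this is false with non-strict inequalities, and left open what can happen at the critical exponents. The problem is discussed again, with examples, in \cite[Chapter 3]{K6}, and the introduction to that work describes its general form as unresolved. For Lorentz spaces, \cite{K5} describes the boundary of the set of pairs $(1/q,1/r)$ for which $M_1^\cc$ maps $L^{p,q}$ to $L^{p,r}$, with $p$ fixed.

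The aim of this article is to settle the problem for varying $k$. Theorem~\ref{T1} characterizes the strong and weak type regions of both operators simultaneously, for all $k\ge1$ and with all endpoints. For instance, the inequality at the critical exponent may hold exactly for the rational $k\in[1,2)$, but along a continuous strictly decreasing critical curve it cannot hold exactly for the irrational ones. Theorem~\ref{T2} is the corresponding result for Lorentz spaces. In comparison with \cite{K5}, it lets $k$ and $p$ vary, treats both operators, and tells which parts of the boundary can belong to the region. Theorem~\ref{T3} describes the size of the best weak type constants, and not only their finiteness. Our building blocks are variants of those of Stempak and Kosz. The main new step is the way they are selected, by a compactness argument adapted to an exhaustion of the prescribed region.

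Let us fix the notation. For $1\le p<\infty$ and $1\le q\le\infty$ put
\[
\|f\|_{p,q}=p^{1/q}\big\|\lambda\,|\{|f|>\lambda\}|^{1/p}\big\|_{L^q(d\lambda/\lambda)}
=\big\|\sigma^{1/p}f^*(\sigma)\big\|_{L^q(d\sigma/\sigma)},
\]
where $f^*$ is the decreasing rearrangement. A \emph{type} is a triple $t=(p,q,r)$ with $1<p<\infty$ and $1\le q\le r\le\infty$, or one of the triples $\one=(1,1,1)$ and $(1,1,\infty)$. Types are topologized by the coordinates $(1/p,1/q,1/r)$. We denote by $c_\XX(k,t)\in[0,\infty]$ the norm of $M_k$ from $L^{p,q}$ to $L^{p,r}$, and by $c^\cc_\XX(k,t)$ that of $M^\cc_k$. Strong and weak type $(p,p)$ correspond to $(p,p,p)$ and $(p,p,\infty)$. Constants implicit in $\lesssim$ and $\simeq$ depend only on the Lorentz exponents involved. In particular, they never depend on $k$ or on the space. Functions are assumed to be non-negative, and if $|X|<\infty$, then $\bar f$ is the constant function $\|f\|_1/|X|$.

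We freely use the following standard facts \cite[Chapter 4]{BS}. For every type $(p,q,r)$, the quasi-norm $\|\cdot\|_{p,q}$ is equivalent to a norm, and
\[
\|f\|_{p,r}\lesssim\|f\|_{p,q},\qquad \int_Ef\,d\mu\lesssim|E|^{1-1/p}\|f\|_{p,q},\qquad \|\bar f\|_{p,r}\lesssim\|f\|_{p,q}.
\]
By the Marcinkiewicz theorem, a sublinear operator bounded on $L^\infty$ and from $L^{p_0,1}$ to $L^{p_0,\infty}$ is bounded on $L^{p,q}$ for $p_0<p<\infty$ and $1\le q\le\infty$, with a bound depending only on the two given norms and the exponents. Also, a comparison of distribution functions shows that for a finite set $Y$
\begin{equation}\label{max}
\big\|\chi_E\max_Yg\big\|_{p,r}\le\|g\chi_Y\|_{p,r}\qquad\text{if } |E|\le|\{y\}|\text{ for all }y\in Y.
\end{equation}

We close the introduction with the technique of combining spaces. The next lemma is essentially \cite[Lemma 1]{K5}. The proposition follows \cite[Proposition 1]{K3} and \cite[Proposition 1]{K4}, with a small change that makes it valid for all $k$ at once.

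\begin{lemma}\label{sep}
Let $E_1,E_2,\dots$ be disjoint finite sets of finite total measure. Suppose that, of any two of them, one has measure at most half the mass of each point of the other. If $f$ is supported in $\bigcup_n E_n$, then
\[
\|f\|_{p,q}\simeq\big\|(\|f\chi_{E_n}\|_{p,q})_n\big\|_{\ell^q},\qquad 1\le p<\infty,\ 1\le q\le\infty.
\]
For $q=\infty$ the constants are absolute.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Any two non-zero numbers $\delta_n=|\{f>\lambda\}\cap E_n|$ differ by a factor of at least $2$. Hence $(\sum_n\delta_n)^{1/p}$ and $\|(\delta_n^{1/p})_n\|_{\ell^q}$ are both comparable to $\max_n\delta_n^{1/p}$. Multiply by $\lambda$ and take norms in $L^q(d\lambda/\lambda)$.
\end{proof}

\begin{proposition}\label{glue}
For every non-empty countable family $\mathcal F$ of finite spaces there is a countable, bounded, non-doubling space $\XX$ such that, for all $k\ge1$ and all types $t$,
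\[
c_\XX(k,t)\simeq\sup_{\mathfrak Y\in\mathcal F}c_{\mathfrak Y}(k,t),\qquad
c^\cc_\XX(k,t)\simeq\sup_{\mathfrak Y\in\mathcal F}c^\cc_{\mathfrak Y}(k,t).
\]
For $t=(p,p,\infty)$ the constants are absolute.
\end{proposition}

\begin{proof}
Take a sequence $\XX_1,\XX_2,\dots$ in which each member of $\mathcal F$ appears infinitely often. Multiplying a metric or a measure by a constant does not change $c$ or $c^\cc$. We may thus assume that $\operatorname{diam}X_n<1/n$ and that $|X_{n+1}|$ is at most half the mass of each point of $X_n$. Let $X$ be the disjoint union of the sets $X_n$, with distance $1$ between points of different components. For $x\in X_n$ we have $B(x,1)=X_n$ and $B(x,2)=X$, so $\XX$ is non-doubling.

We treat $M_k$, the argument for $M_k^\cc$ being identical. If $n\ge k$, then radii $s\le1/k$ suffice to compute the operator of $\XX_n$, and for these radii $B$ and $kB$ are the same in $\XX_n$ and in $\XX$. Thus $c_\XX(k,t)\ge c_{\XX_n}(k,t)$ for $n\ge k$, which gives the lower bound.

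Every ball of $\XX$ either lies in one component or equals $X$. Hence $M_{k,\XX}f\le M_{k,\XX_n}(f|_{X_n})+\bar f$ on $X_n$. Lemma~\ref{sep} and $q\le r$ give
\[
\|M_{k,\XX}f\|_{p,r}\lesssim\big\|(c_{\XX_n}(k,t)\|f\chi_{X_n}\|_{p,q})_n\big\|_{\ell^r}+\|f\|_{p,q}
\lesssim\big(\sup_nc_{\XX_n}(k,t)+1\big)\|f\|_{p,q}.
\]
Finally, $c_{\XX_n}(k,t)\gtrsim1$, as is seen by testing on a constant function.
\end{proof}

\section{Results for strong and weak type}

For a space $\XX$ let $\Os^\cc(\XX)$ and $\Os(\XX)$ be the sets of all $(k,p)\in[1,\infty)^2$ such that $M_k^\cc$ and $M_k$, respectively, are of strong type $(p,p)$. Define $\Ow^\cc(\XX)$ and $\Ow(\XX)$ in the same way for weak type. We omit $p=\infty$, where all the inequalities hold. Consider the following conditions on four subsets $\Os^\cc,\Os,\Ow^\cc,\Ow$ of $[1,\infty)^2$:
\begin{enumerate}[label=(\roman*)]
\item each set is \emph{increasing}, that is, together with $(k,p)$ it contains all $(k',p')$ with $k'\ge k$ and $p'\ge p$;
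\item $\Os\subset\Os^\cc\subset\Ow^\cc$ and $\Os\subset\Ow\subset\Ow^\cc$; moreover, for $p'>p$, if $(k,p)\in\Ow$ then $(k,p')\in\Os$, and if $(k,p)\in\Ow^\cc$ then $(k,p')\in\Os^\cc$;
\item $(2,1)\in\Ow^\cc$ and $(3,1)\in\Ow$;
\item if $(k,1)\in\Os^\cc$, then $(2k+1,1)\in\Os$;
\item each set is an $F_\sigma$ set, that is, a countable union of closed sets.
\end{enumerate}

\begin{theorem}\label{T1}
For every metric measure space $\XX$ the sets $\Os^\cc(\XX)$, $\Os(\XX)$, $\Ow^\cc(\XX)$, $\Ow(\XX)$ satisfy {\rm(i)--(v)}. Conversely, if $\Os^\cc,\Os,\Ow^\cc,\Ow$ satisfy {\rm(i)--(v)}, then there is a countable, bounded, non-doubling space $\XX$ with
\[
\Os^\cc(\XX)=\Os^\cc,\qquad\Os(\XX)=\Os,\qquad\Ow^\cc(\XX)=\Ow^\cc,\qquad\Ow(\XX)=\Ow.
\]
\end{theorem}

The first part is proved in Section 2.1. The second is proved in Section 2.5, after the preparations of Sections 2.2--2.4. The lemmas are stated for general types, so that they can be used again in Section 3.

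\subsection{Necessary conditions}

Conditions (i)--(iii) follow from monotonicity in $k$, the inequality $M_k^\cc f\le M_kf$, interpolation, and \cite{St1}. If $x\in B(y,s)$, then $B(y,s)\subset B(x,2s)$ and $B(x,2ks)\subset B(y,(2k+1)s)$. Therefore
\begin{equation}\label{2k+1}
M_{2k+1}f\le M_k^\cc f,
\end{equation}
which gives (iv). Condition (v) holds because, by the next lemma, the sets $\{c_\XX\le j\}$ and $\{c_\XX^\cc\le j\}$ are closed. Right-continuity in $k$ of the centered weak type constant was already used in \cite[Section 3.4]{K3}.

\begin{lemma}\label{lsc}
For every space $\XX$ the functions $c_\XX$ and $c^\cc_\XX$ are lower semicontinuous in $(k,t)$.
\end{lemma}

\begin{proof}
Let $k_n\to k$, $x_n\to x$ and $0<s''<s'<s$. For large $n$ we have $B(x,s'')\subset B(x_n,s')$ and $B(x_n,k_ns')\subset B(x,ks)$. Letting $s''\uparrow s$ we get $\liminf M^\cc_{k_n}f(x_n)\ge M_k^\cc f(x)$. The same holds for $M_k$, since $\rho(x,y)<s'<s$ implies $x_n\in B(y,s')$ and $B(y,k_ns')\subset B(y,ks)$ for large $n$. In particular, the maximal functions are measurable. From now on the two operators are treated alike.

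Let also $(p_n,q_n,r_n)\to(p,q,r)$. Put $G_n(\lambda)=\lambda|\{M_{k_n}f>\lambda\}|^{1/p_n}$, define $G$ similarly from $k$ and $p$, and let $d\nu=d\lambda/\lambda$. Fatou's lemma gives $\liminf G_n\ge G$ pointwise. It follows that $\liminf\|G_n\|_{L^{r_n}(\nu)}\ge\|G\|_{L^r(\nu)}$. For $r<\infty$ this is Fatou's lemma again. For $r=\infty$ and $0<\beta<\|G\|_\infty$ we use $\liminf\nu(\{G_n>\beta\})>0$ together with $\|G_n\|_{L^{r_n}(\nu)}\ge\beta\,\nu(\{G_n>\beta\})^{1/r_n}$. Thus $\|M_kf\|_{p,r}$ is lower semicontinuous in $(k,t)$.

If $f$ is a non-zero simple function supported in a set of finite measure, then $\|f\|_{p,q}$ is positive and continuous in $t$. By monotone convergence, $c_\XX(k,t)$ is the supremum of $\|M_kf\|_{p,r}/\|f\|_{p,q}$ over such $f$. It is therefore a supremum of lower semicontinuous functions.
\end{proof}

\subsection{Basic spaces}

We first build a finite measure space $U$ and an operator $T$ on it. This layered structure, and Lemma~\ref{LT} in the case $p=p_0>1$, come from \cite[Section 3]{K5}. We need in addition to control the exponents $p\neq p_0$.

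Fix $p_0\in[1,\infty)$, $a,b\in\NN$, $K>0$ and $L\ge1$. If $p_0=1$, we require $a=1$ and $K\in\NN$. Only $a=1$ is needed for Theorem~\ref{T1}.

Let $A$ be a disjoint union of finite sets $A_1,\dots,A_a$, where each point of $A_i$ has mass $w_i$, the set $A_1$ is a single point of mass $1$, and
\[
|A_i|=w_i^{p_0},\qquad w_{i+1}\ge2|A_i|.
\]
For $i\ge2$ one can take $n$ points of mass $n^{1/(p_0-1)}$, with $n$ large. Next, let $Y$ be a disjoint union of sets $Y_1,\dots,Y_b$, where $Y_j$ is a copy of $A_1\times\dots\times A_a\times\{1,\dots,\tau_j\}$, each point of $Y_j$ has mass $m_j$, and
\[
|Y_j|=(Km_j)^{p_0},\qquad m_1\ge L|A|,\qquad m_{j+1}\ge2|Y_j|.
\]
If $p_0>1$, the equation determines $m_j$ from $\tau_j$, and $m_j\to\infty$ as $\tau_j\to\infty$, so the inequalities can be met. If $p_0=1$, we take $\tau_j=K$, and $m_j$ is at our disposal.

Let $U$ be the disjoint union of $A$ and $Y$. Let $\pi_i\colon Y\to A_i$ be the coordinate maps, and put $D_y=\{y,\pi_1y,\dots,\pi_ay\}$ for $y\in Y$. Define
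\[
Tf(y)=\frac1{m_j}\sum_{i=1}^aw_if(\pi_iy),\qquad y\in Y_j,
\]
and $Tf=0$ outside $Y$. Finally, put $\theta_{ij}=|Y_j|/|A_i|\ge L$ and, for $t=(p,q,r)$,
\begin{equation}\label{Phi}
\Psi(t)=Ka^{1-1/q}b^{1/r},\qquad\Phi(t)=\Psi(t)\max_{i,j}\theta_{ij}^{1/p-1/p_0}.
\end{equation}
Both functions are continuous and bounded on the set of all types.

\begin{lemma}\label{LT}
For every type $t$ we have $\|Tf\|_{p,r}\lesssim\Phi(t)\|f\|_{p,q}$. If $p=p_0$, then $\|Tf\|_{p,r}\simeq\Psi(t)\|f\|_{p,q}$ for some $f\ne0$.
\end{lemma}

\begin{proof}
The map $\pi_i$ sends the measure on $Y_j$ to $\theta_{ij}$ times the measure on $A_i$, and $w_i/m_j=K\theta_{ij}^{-1/p_0}$. Hence
\[
\|\chi_{Y_j}Tf\|_{p,r}\lesssim\|\chi_{Y_j}Tf\|_{p,q}\lesssim K\sum_{i=1}^a\theta_{ij}^{1/p-1/p_0}\|f\chi_{A_i}\|_{p,q}.
\]
By H\"older's inequality and Lemma~\ref{sep}, $\sum_i\|f\chi_{A_i}\|_{p,q}\lesssim a^{1-1/q}\|f\|_{p,q}$. Lemma~\ref{sep} for the sets $Y_j$ now gives the first claim. For $f=\sum_iw_i^{-1}\chi_{A_i}$ we have $Tf=a/m_j$ on $Y_j$. Lemma~\ref{sep} then gives $\|f\|_{p_0,q}\simeq a^{1/q}$ and $\|Tf\|_{p_0,r}\simeq Kab^{1/r}$.
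\end{proof}

We now embed $U$ in two metric measure spaces. As in \cite[Section 3.1]{K3}, a parameter $d$ marks the value of $k$ from which the operators become trivial. It is important that $U$ and $\Phi$ do not depend on $d$.

For $1<d\le2$ let $\mathfrak A$ consist of $U$ and one more point $o$ of mass $|U|$. The pairs $\{y,\pi_iy\}$ with $y\in Y$, and the pairs $\{x,o\}$ with $x\in A$, are at distance $1$. All other pairs of distinct points are at distance $d$.

\begin{lemma}\label{LA}
For every type $t$ we have $c_{\mathfrak A}(k,t)\lesssim1$ if $k\ge d$, and $c_{\mathfrak A}(k,t)\lesssim1+\Phi(t)$ if $k<d$. If $k<d$ and $p=p_0$, then $c^\cc_{\mathfrak A}(k,t)\gtrsim\Psi(t)$.
\end{lemma}

\begin{proof}
If $k\ge d$ and $B$ has at least two points, then $kB$ is the whole space. So $M_kf\le f+\bar f$ in this case.

In general, a ball is a singleton, or one of the sets $D_y$, or contains $o$ and hence half of the total measure. Put $g=f\chi_Y+Tf$. The average of $f$ over $D_y$ is at most $g(y)$, so
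\[
M_kf\le M_1f\le f+2\bar f+g+\chi_A\max_Yg.
\]
The upper bound follows from \eqref{max} and Lemma~\ref{LT}.

If $k<d$ and $y\in Y$, then $B(y,d/k)=B(y,d)=D_y$ and $|D_y|\le2|\{y\}|$. Thus $M_k^\cc f\ge Tf/2$, and Lemma~\ref{LT} gives the lower bound.
\end{proof}

The second space uses light points as centers of balls, an idea taken from \cite{St2,K1}. Let $V=\{v_y:y\in Y\}$ be a set of new points of equal mass, with $|V|=1$. Put $\rho_0(v_y,u)=1$ for $u\in D_y$ and $\rho_0(v_y,u)=3$ for $u\in U\setminus D_y$. Distinct points that both lie in $U$, or both in $V$, are at $\rho_0$-distance $2$. Two consecutive steps of length $1$ end in the same part, $U$ or $V$, in which they began, so $\rho_0$ is a metric. For $1<d\le3$ let $\mathfrak B$ be $U\cup V$ with the metric $\min\{\rho_0,d\}$.

\begin{lemma}\label{LB}
Suppose that $t\neq\one$ or $a=1$. Then $c^\cc_{\mathfrak B}(k,t)\lesssim1$ for all $k$. Moreover, $c_{\mathfrak B}(k,t)\lesssim1$ if $k\ge d$, and $c_{\mathfrak B}(k,t)\lesssim1+\Phi(t)$ if $k<d$. If $k<d$ and $p=p_0$, then $c_{\mathfrak B}(k,t)\gtrsim\Psi(t)$.
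\end{lemma}

\begin{proof}
For $u\in U$ let $V_u=\{v_y:u\in D_y\}$. Averages over balls containing $U$ are at most $2\bar f$. Apart from such balls and singletons, the only possible balls are $\{u\}\cup V_u$, centered at $u\in U$, and $\{v_y\}\cup D_y$ and $V\cup D_y$, centered at $v_y$. Note that every point of $U$ has mass at least $1=|V|$.

Define $Rf(u)=|\{u\}|^{-1}\int_{V_u}f\,d\mu$ for $u\in U$, and $Rf=0$ on $V$. Then $R$ is a contraction on $L^\infty$. If $E$ is one of the sets $A_1,\dots,A_a,Y$, then the sets $V_u$, $u\in E$, partition $V$, and so $\|\chi_ERf\|_1\le\|f\|_1$. Thus $\|Rf\|_1\le(a+1)\|f\|_1$. Moreover, Lemma~\ref{sep} for the sets $A_i$ shows that $R$ is of weak type $(1,1)$ with an absolute constant. The list of balls gives
\[
M_1^\cc f\le f+2\bar f+Rf+\|f\|_1\chi_V.
\]
So $M_1^\cc$ is of weak type $(1,1)$, and of strong type $(1,1)$ if $a=1$, with absolute constants. By interpolation, both $M_1^\cc$ and $R$ have norm $\lesssim1$ for every type allowed in the lemma.

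If $k\ge d$, then $M_kf\le f+\bar f$ as before. For general $k$ put
\[
g=f\chi_Y+T\big(f+\|f\chi_V\|_1\chi_{A_1}\big).
\]
Since $\|f\chi_V\|_1\lesssim\|f\|_{p,q}$, Lemma~\ref{LT} gives $\|g\|_{p,r}\lesssim(1+\Phi(t))\|f\|_{p,q}$. The averages of $f$ over $\{v_y\}\cup D_y$ and $V\cup D_y$ are at most $g(y)$. Hence
\[
M_1f\le f+2\bar f+Rf+g+\chi_A\max_Yg\qquad\text{on }U.
\]
Every ball with at least two points meets $U$, so $M_1f\le f+\max_UM_1f$ on $V$. Two applications of \eqref{max} give the upper bound.

If $k<d$, then $D_y\subset B(v_y,d/k)$, while $B(v_y,d)\subset V\cup D_y$ has measure at most $3|\{y\}|$. Thus $M_kf\ge Tf/3$, and Lemma~\ref{LT} applies.
\end{proof}

\subsection{Endpoint cases}

The basic spaces say nothing about $M_k^\cc$ for $k\ge2$ or about $M_k$ for $k\ge3$. In these ranges only the strong type $(1,1)$ inequality can fail. The following relatives of the segment-type spaces of \cite[Section 2.2]{K3} make it fail below an exactly prescribed value of $k$. The second one shows that the number $2k+1$ in (iv) is optimal.

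Fix $\kappa>1$ and an integer $n\ge2$. Let $\mathfrak U$ be the ultrametric space $\{x_0,\dots,x_n\}$ with
\[
\rho(x_i,x_j)=2\kappa^{\max\{i,j\}}\quad(i\ne j),\qquad|\{x_j\}|=n^j.
\]
To obtain $\mathfrak V$, view $\mathfrak U$ as a complete graph with these edge lengths. For $j=1,\dots,n$ insert a vertex $v_j$ of mass $2^{-j}$ at the midpoint of the edge $x_0x_j$, and take the path metric on the vertices. The old distances are unchanged, and for $i\notin\{0,j\}$ we have
\[
\rho(v_j,x_0)=\rho(v_j,x_j)=\kappa^j,\qquad\rho(v_j,x_i)=\kappa^j+2\kappa^i,\qquad\rho(v_j,v_i)=\kappa^j+\kappa^i.
\]

\begin{lemma}\label{LU}
For both spaces and all $k$ we have $c(k,\one)\le2n+1$, and $c(k,t)\lesssim1$ if $t\ne\one$. Moreover,
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item $c^\cc_{\mathfrak U}(k,\one)\ge n/2$ for $k<\kappa$, and $c_{\mathfrak U}(k,\one)\le3$ for $k\ge\kappa$;
\item $c_{\mathfrak V}(k,\one)\ge n/3$ for $k<2\kappa+1$, while $c^\cc_{\mathfrak V}(k,\one)\le6$ for $k\ge\kappa$ and $c_{\mathfrak V}(k,\one)\le6$ for $k\ge2\kappa+1$.
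\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|f\|_1=1$. Since $M_kf(x)\le1/|\{x\}|$, each point contributes at most $1$ to $\|M_kf\|_1$. The masses of any two points differ by a factor of at least $2$, so the same estimate gives $\|M_kf\|_{1,\infty}\le2$. Together with interpolation, this proves the first assertion.

(1) Let $k<\kappa$, $1\le j\le n$ and $B=B(x_j,2\kappa^{j+1}/k)$. Then $x_0\in B$, and $kB=\{x_0,\dots,x_j\}$ has measure at most $2n^j$. Hence $\|M_k^\cc\chi_{\{x_0\}}\|_1\ge n/2$.

Now let $k\ge\kappa$ and $i<n$, and let $B\ni x_i$ be a ball with at least two points. If $j$ is the largest index of a point of $B$, then the radius of $B$ exceeds $2\kappa^j$, and so $x_{i+1}\in kB$. Thus $M_kf(x_i)\le f(x_i)+n^{-i-1}$. Integrating, and adding the contribution of $x_n$, we get $\|M_kf\|_1\le3$.

(2) Let $k<2\kappa+1$ and $B=B(v_j,(2\kappa+1)\kappa^j/k)$. Then $x_0,x_j\in B$. The ball $kB$ contains no $x_i$ with $i>j$, so $|kB|\le3n^j$. Hence $\|M_k\chi_{\{x_0\}}\|_1\ge n/3$.

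Now let $k\ge\kappa$ and $1\le i<n$. If $s\le2\kappa^i$, then $B(x_i,s)\subset\{x_i,v_i\}$. Otherwise $x_{i+1}\in B(x_i,ks)$. Therefore
\[
n^iM_k^\cc f(x_i)\le\int_{\{x_i,v_i\}}f\,d\mu+\frac1n,
\]
and these points together contribute at most $2$ to $\|M_k^\cc f\|_1$. So do $x_0$ and $x_n$. A ball centered at $v_j$ is a singleton or contains $x_0$. Hence $M_k^\cc f(v_j)\le f(v_j)+1$, and the points $v_j$ also contribute at most $2$. The last estimate in (2) follows from \eqref{2k+1}.
\end{proof}

\subsection{Choice of parameters}

Let $\mathcal T$ be a set of types and $Z=[1,\infty)\times\mathcal T$. A \emph{gauge} of a set $\Omega\subset Z$ is a function $\phi\colon Z\to\NN\cup\{\infty\}$ which is finite exactly on $\Omega$ and for which all the sets $\{\phi\le j\}$, $j\in\NN$, are compact. If $\Omega$ is a union of compact sets $F_1\subset F_2\subset\cdots$, then $\phi(z)=\inf\{j:z\in F_j\}$ is a gauge.

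The next lemma is the key step. It extends a bound known only for $k\le k_0$ and $p=p_0$ to all $p$ and to some $k$ beyond $k_0$.

\begin{lemma}\label{choice}
Let $\phi$ be a gauge of $\Omega$, let $k_0\ge1$, and let $p_0,a,b,K$ be as in Section 2.2. Suppose that every $(k,t)\in\Omega$ with $k\le k_0$ satisfies
\begin{equation}\label{hyp}
p>p_0,\qquad\text{or}\qquad p=p_0\ \text{ and }\ \Psi(t)<3e^{\phi(k,t)}.
\end{equation}
Then one can choose $L$, the space $U$, and a number $d_0>k_0$ so that $\Phi(t)<3e^{\phi(k,t)}$ for all $(k,t)\in Z$ with $k<d_0$.
\end{lemma}

\begin{proof}
If $H$ is a bounded continuous function on $\mathcal T$, then the set
\[
F(H)=\{(k,t)\in Z:H(t)\ge3e^{\phi(k,t)}\}=\bigcup_{j\in\NN}\big(\{\phi\le j\}\cap\{H\ge3e^j\}\big)
\]
is a compact subset of $\Omega$, because only finitely many terms of the union are non-empty.

By \eqref{hyp} we have $p>p_0$ on $F(\Psi)\cap\{k\le k_0\}$. By compactness, $p\ge p_1$ on this set for some $p_1>p_0$. Choose $L\ge1$ with $KabL^{1/p_1-1/p_0}\le1$, and construct $U$. Let $(k,t)\in\Omega$ and $k\le k_0$. Then $p\ge p_0$, so $\Phi(t)\le\Psi(t)L^{1/p-1/p_0}$. If $(k,t)\in F(\Psi)$, this is at most $1$. Otherwise it is at most $\Psi(t)<3e^{\phi(k,t)}$.

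Thus the compact set $F(\Phi)$ lies in $\{k>k_0\}$, and hence in $\{k\ge d_0\}$ for some $d_0>k_0$.
\end{proof}

\subsection{Proof of Theorem 1}

It remains to realize four given sets satisfying (i)--(v). Let $\mathcal T$ consist of the types $(p,p,p)$ and $(p,p,\infty)$, $1\le p<\infty$. Put
\[
\Omega=\{(k,(p,p,p)):(k,p)\in\Os\}\cup\{(k,(p,p,\infty)):(k,p)\in\Ow\},
\]
and define $\Omega^\cc\supset\Omega$ in the same way from $\Os^\cc$ and $\Ow^\cc$. By (v), both sets are $\sigma$-compact, so they have gauges $\phi$ and $\phi^\cc$. Replacing $\phi^\cc$ by $\min\{\phi^\cc,\phi\}$, we may assume that $\phi^\cc\le\phi$.

For each type $t$ let $C_t\ge6$ dominate the implicit constants in the upper bounds of Lemmas~\ref{LA}--\ref{LU}. Call a finite space $\mathfrak Y$ \emph{tame} if
\[
c^\cc_{\mathfrak Y}(k,t)\le4C_te^{\phi^\cc(k,t)}\quad\text{and}\quad c_{\mathfrak Y}(k,t)\le4C_te^{\phi(k,t)}\qquad\text{for all }(k,t)\in Z.
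\]
Enlarging $C_t$ if necessary, we may assume that a one-point space is tame. We claim that
\begin{equation}\label{claim}
\sup_{\mathfrak Y\text{ tame}}c^\cc_{\mathfrak Y}=\infty\ \text{ on }Z\setminus\Omega^\cc,\qquad
\sup_{\mathfrak Y\text{ tame}}c_{\mathfrak Y}=\infty\ \text{ on }Z\setminus\Omega.
\end{equation}

Let us first see that \eqref{claim} finishes the proof. For each $N\in\NN$ the sets $\{c_{\mathfrak Y}>N\}$, with $\mathfrak Y$ tame, cover $Z\setminus\Omega$, and they are open by Lemma~\ref{lsc}. Since $Z$ is second countable, countably many of them suffice. The same applies to $c^\cc$ and $\Omega^\cc$. So \eqref{claim} remains true with the suprema taken over a non-empty countable family of tame spaces. Apply Proposition~\ref{glue} to this family. For the resulting space $\XX$, the functions $c_\XX$ and $c^\cc_\XX$ are infinite outside $\Omega$ and $\Omega^\cc$, respectively. By tameness they are finite on these sets.

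To prove \eqref{claim}, fix $z_0=(k_0,t_0)\in Z$ and an integer $N\ge2$, and let $p_0$ be the first entry of $t_0$. In Cases 1 and 2 we take $a=1$ and
\[
(K,b)=\begin{cases}(N,1)&\text{if }t_0=(p_0,p_0,\infty),\\ (1,\lceil N^{p_0}\rceil)&\text{if }t_0=(p_0,p_0,p_0),\end{cases}
\]
so that $\Psi(t_0)\ge N$.

\smallskip
\emph{Case 1: $z_0\notin\Omega^\cc$ and $k_0<2$.} Suppose that $(k,t)\in\Omega^\cc$, $k\le k_0$ and $p\le p_0$. By (i) and (ii), this is possible only if $t_0=(p_0,p_0,p_0)$ and $t=(p_0,p_0,\infty)$, and then $\Psi(t)=1$. Thus Lemma~\ref{choice} applies to $\Omega^\cc$ and $\phi^\cc$. Form $\mathfrak A$ with $d=\min\{d_0,2\}>k_0$. By Lemma~\ref{LA},
\[
c^\cc_{\mathfrak A}\le c_{\mathfrak A}\le4C_te^{\phi^\cc}\le4C_te^{\phi}\qquad\text{on }Z.
\]
So $\mathfrak A$ is tame. Also $c^\cc_{\mathfrak A}(z_0)\gtrsim N$, with a constant depending only on $t_0$.

\smallskip
\emph{Case 2: $z_0\notin\Omega$ and $k_0<3$.} For the same reason, Lemma~\ref{choice} applies to $\Omega$ and $\phi$. Form $\mathfrak B$ with $d=\min\{d_0,3\}$. By Lemma~\ref{LB}, this space is tame and $c_{\mathfrak B}(z_0)\gtrsim N$.

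\smallskip
\emph{Case 3: $z_0\notin\Omega^\cc$ and $k_0\ge2$.} By (i)--(iii) we have $t_0=\one$. The compact set $\{k:\phi^\cc(k,\one)\le N\}$ lies in $(k_0,\infty)$. Hence there is $\kappa>k_0$ such that $\phi^\cc(k,\one)>N$ for all $k<\kappa$. Form $\mathfrak U$ with this $\kappa$ and $n=N$. By Lemma~\ref{LU}, it is tame and $c^\cc_{\mathfrak U}(z_0)\ge N/2$.

\smallskip
\emph{Case 4: $z_0\notin\Omega$ and $k_0\ge3$.} Again $t_0=\one$. Put $k_1=(k_0-1)/2\ge1$. By (iv) we have $(k_1,\one)\notin\Omega^\cc$. As in Case 3, if $\kappa>k_1$ is close enough to $k_1$, then
\[
\phi^\cc(k,\one)>N\ \text{ for }k<\kappa,\qquad\phi(k,\one)>N\ \text{ for }k<2\kappa+1.
\]
Form $\mathfrak V$ with this $\kappa$ and $n=N$. By Lemma~\ref{LU}, it is tame and $c_{\mathfrak V}(z_0)\ge N/3$.

\smallskip
Since $N$ was arbitrary, \eqref{claim} follows. \qed

\subsection{Additional examples}

For a non-increasing function $h$, the set $\{(k,p):p>h(k)\}$ is the union of the rectangles $\{k:h(k)<\beta\}\times[\beta,\infty)$ over rational $\beta$, so it is $F_\sigma$. Thus Theorem~\ref{T1} contains \cite[Theorem 2]{K3}. Note also that, by taking all four sets equal, a set is of the form $\Ow^\cc(\XX)$ if and only if it is an increasing $F_\sigma$ set containing $(2,1)$.

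\begin{example}
Let $h\colon[1,2]\to[1,\infty)$ be continuous and strictly decreasing with $h(2)=1$, and let $E\subset[1,2)$. Consider the requirement that the weak type range of $M_k^\cc$ be $p\ge h(k)$ for $k\in E$, and $p>h(k)$ for $k\in[1,2)\setminus E$. It is met by some space if and only if $E$ is an $F_\sigma$ set.
\end{example}

\begin{proof}
The required set $\Ow^\cc$ is increasing. It is the union of an $F_\sigma$ set and the graph of $h|_E$, and this graph is $\sigma$-compact if $E$ is. Conversely, $E$ is the preimage of $\Ow^\cc$ under the continuous map $k\mapsto(k,h(k))$ on $[1,2)$.
\end{proof}

In \cite[Section 3.4]{K3} the ranges $p\ge h(k)$ are realized for continuous $h$, and are shown to be impossible for a certain $h$ with a dense set of jumps. We can now give the exact criterion.

\begin{example}
Let $h\colon[1,\infty)\to[1,\infty]$ be non-increasing with $h(2)=1$, and let $J=\{k:h(k+)<h(k)\}$. There is a space with $\Ow^\cc(\XX)=\{(k,p):p\ge h(k)\}$ if and only if every non-empty set $D\subset J$ has a point that is isolated from the right in $D$.
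\end{example}

\begin{proof}
The required set is obtained from the closed set $\{p\ge h(k+)\}$ by removing $G=\bigcup_{k\in J}S_k$, where $S_k=\{k\}\times[h(k+),h(k))$. So we must decide when $G$ is a $G_\delta$ set.

Suppose that a non-empty set $D\subset J$ has no point isolated from the right. Then $Q=\{(k,h(k+)):k\in D\}\subset G$ has no isolated points. Every point of $\overline Q$ has the form $(k,h(k\pm))$, and $J$ is countable. Hence $G\cap\overline Q$ is a countable dense subset of the perfect set $\overline Q$. By Baire's theorem, $G$ is not $G_\delta$.

Conversely, assume the stated condition. Let $W$ be the union of all open sets $O\subset\mathbb R^2$ for which $O\setminus G$ is $F_\sigma$, or equivalently $G\cap O$ is $G_\delta$. Countably many of them cover $W$, so $G\cap W$ is $G_\delta$. Suppose that $D=\{k\in J:S_k\not\subset W\}$ is non-empty. Choose $k\in D$ and $\epsilon>0$ with $D\cap(k,k+\epsilon)=\emptyset$, and put $O=(0,k+\epsilon)\times(0,h(k))$. This set misses $S_{k'}$ for $k'<k$. Hence $G\cap O=S_k\cup(G\cap W\cap O)$, which is $G_\delta$. So $S_k\subset O\subset W$, a contradiction. Therefore $G\subset W$, and $G$ is $G_\delta$.
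\end{proof}

\section{Results for Lorentz spaces}

In this section $\mathcal T$ is the set of all types with $p>1$, and $Z=[1,\infty)\times\mathcal T$. Thus the cases $p=1$ and $r<q$ are not considered. Let $\Omega^\cc(\XX)$ and $\Omega(\XX)$ be the subsets of $Z$ on which $c^\cc_\XX$ and $c_\XX$, respectively, are finite. Consider the following conditions on two sets $\Omega^\cc,\Omega\subset Z$:
\begin{enumerate}[label=(\alph*)]
\item $\Omega\subset\Omega^\cc$, $[2,\infty)\times\mathcal T\subset\Omega^\cc$ and $[3,\infty)\times\mathcal T\subset\Omega$;
\item together with $(k,p,q,r)$, each set contains all $(k',p',q',r')\in Z$ such that $k'\ge k$ and either $p'>p$, or $p'=p$, $q'\le q$ and $r'\ge r$;
\item for fixed $k$ and $p$, the section of each set is convex in the coordinates $(1/q,1/r)$;
\item each set is an $F_\sigma$ subset of $Z$.
\end{enumerate}

\begin{theorem}\label{T2}
For every metric measure space $\XX$ the sets $\Omega^\cc(\XX)$ and $\Omega(\XX)$ satisfy {\rm(a)--(d)}. Conversely, every pair of sets satisfying {\rm(a)--(d)} equals $(\Omega^\cc(\XX),\Omega(\XX))$ for some countable, bounded, non-doubling space $\XX$.
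\end{theorem}

The proof is given in Section 3.2. It requires two lemmas related to condition (c).

\subsection{Convexity}

For $M_1^\cc$ the necessity of (c) is proved in \cite{K5}. For completeness we give an argument covering all our operators, based on a factorization in the manner of Calder\'on. Let $M$ stand for $M_k$ or $M_k^\cc$, and let $0<\theta<1$. If $f\le f_0^{1-\theta}f_1^\theta$, then $Mf\le(Mf_0)^{1-\theta}(Mf_1)^\theta$ by H\"older's inequality. Consequently,
\begin{equation}\label{holder}
(Mf)^*(2\sigma)\le(Mf_0)^*(\sigma)^{1-\theta}\,(Mf_1)^*(\sigma)^\theta,\qquad\sigma>0.
\end{equation}

\begin{lemma}\label{convex}
The sets $\Omega^\cc(\XX)$ and $\Omega(\XX)$ satisfy {\rm(c)}.
\end{lemma}

\begin{proof}
Let $M$ be bounded from $L^{p,q_i}$ to $L^{p,r_i}$ for $i=0,1$, and let
\[
(1/q,1/r)=(1-\theta)(1/q_0,1/r_0)+\theta(1/q_1,1/r_1).
\]
Suppose that $\|f\|_{p,q}=1$. By \eqref{holder} and H\"older's inequality for the measure $d\sigma/\sigma$, it suffices to find $f_0,f_1$ with $f\le f_0^{1-\theta}f_1^\theta$ and $\|f_i\|_{p,q_i}\lesssim1$. If $q=\infty$, take $f_0=f_1=f$. Assume now that $q<\infty$.

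If the sets $E_n$, $n\in\mathbb Z$, are disjoint and $h_{n+1}\ge\sqrt2\,h_n>0$, then for $1\le\tilde q\le\infty$
\begin{equation}\label{lac}
\Big\|\sum_nh_n\chi_{E_n}\Big\|_{p,\tilde q}\simeq\Big\|\Big(h_n\big(\textstyle\sum_{m\ge n}|E_m|\big)^{1/p}\Big)_n\Big\|_{\ell^{\tilde q}}\simeq\big\|(h_n|E_n|^{1/p})_n\big\|_{\ell^{\tilde q}}.
\end{equation}
The first relation comes from splitting the range of $\lambda$ into the intervals $[h_{n-1},h_n)$. The second follows from Young's inequality, since the $n$-th term of the middle sequence is at most $\sum_{m\ge n}2^{-(m-n)/2}h_m|E_m|^{1/p}$.

Take $E_n=\{2^{n-1}<f\le2^n\}$ and $\beta_n=\sup_m2^{-|n-m|/(2q)}\,2^m|E_m|^{1/p}$. By \eqref{lac} and Young's inequality, $\|(\beta_n)_n\|_{\ell^q}\lesssim1$. Consecutive numbers $\beta_n$ differ by a factor of at most $2^{1/(2q)}$, and $|q/q_i-1|\le q$. Hence \eqref{lac} applies to
\[
f_i=\sum_n2^n\beta_n^{q/q_i-1}\chi_{E_n},
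\]
and gives $\|f_i\|_{p,q_i}\lesssim\|(\beta_n^{q/q_i})_n\|_{\ell^{q_i}}\lesssim1$. Finally, $f_0^{1-\theta}f_1^\theta=2^n\ge f$ on $E_n$.
\end{proof}

\begin{lemma}\label{affine}
Let $\Omega\subset Z$ satisfy {\rm(b)} and {\rm(c)}, and let $\phi$ be a gauge of $\Omega$. Let $(k_0,t_0)\in Z\setminus\Omega$, $t_0=(p_0,q_0,r_0)$, and $N\in\NN$. Then there are $K>0$ and $a,b\in\NN$ such that $\Psi(t_0)\ge N$ and the hypothesis of Lemma~\ref{choice} holds.
\end{lemma}

\begin{proof}
By (b), no point of $\Omega$ has $k\le k_0$ and $p<p_0$. Put $\xi(t)=(1-1/q,1/r)$ and $\xi^0=\xi(t_0)$, and define
\begin{align*}
D&=\{\xi(t):(k_0,t)\in\Omega,\ p=p_0\},\\
E&=\{(\xi(t),\phi(k,t)):(k,t)\in\Omega,\ k\le k_0,\ p=p_0\}\subset D\times\NN.
\end{align*}
By (b) and (c), the set $D$ is convex and contains no point $\xi\ge\xi^0$, where vectors are compared coordinatewise. We shall find $\ell(\xi)=\ell_0+\ell_1\xi_1+\ell_2\xi_2$, with $\ell_1,\ell_2\ge0$, such that
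\begin{equation}\label{ell}
\ell(\xi^0)=N,\qquad\ell(\xi)\le j\quad\text{for }(\xi,j)\in E.
\end{equation}
If $E$ is empty, take $\ell\equiv N$. Otherwise let $C$ be the closure of the convex set $\operatorname{conv}E+(-\infty,0]^2\times[0,\infty)$.

We claim that $(\xi^0,N)\notin C$. Suppose the contrary. By Carath\'eodory's theorem there are points $(\xi^{n,i},j_{n,i})\in E$ and convex coefficients $\lambda_{n,i}$, $1\le i\le4$, such that, as $n\to\infty$,
\[
\sum_i\lambda_{n,i}\xi^{n,i}\ge\xi^0-o(1),\qquad\sum_i\lambda_{n,i}j_{n,i}\le N+o(1).
\]
Passing to a subsequence, we may assume that $\lambda_{n,i}\to\lambda_i$ and $\xi^{n,i}\to\xi^i$. If $\lambda_i>0$, then $(j_{n,i})_n$ is bounded, and the compactness of the sets $\{\phi\le j\}$ gives $\xi^i\in D$. So $\sum_i\lambda_i\xi^i$ belongs to $D$ and dominates $\xi^0$, a contradiction.

Separating $(\xi^0,N)$ strictly from $C$, we get $\alpha\in\mathbb R^2$, $\beta\in\mathbb R$ and $\eta>0$ with
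\[
\alpha\cdot(\xi-\xi^0)\le\beta(j-N)-\eta,\qquad(\xi,j)\in C.
\]
The unbounded directions of $C$ force $\alpha\ge0$ and $\beta\ge0$. Since $j\ge0$, the right side is at most $(\beta+\eta/N)(j-N)$. Thus $\ell(\xi)=N+\alpha\cdot(\xi-\xi^0)/(\beta+\eta/N)$ satisfies \eqref{ell}.

Now put $K=e^{\ell_0}$, $a=\lceil e^{\ell_1}\rceil$ and $b=\lceil e^{\ell_2}\rceil$. The coordinates of $\xi(t)$ are non-negative and their sum is at most $1$. Hence $e^{\ell(\xi(t))}\le\Psi(t)\le2e^{\ell(\xi(t))}$, and the lemma follows from \eqref{ell}.
\end{proof}

\subsection{Proof of Theorem 2}

Conditions (a) and (b) are necessary by \cite{St1}, monotonicity, the inclusions between Lorentz spaces, and the Marcinkiewicz theorem. Conditions (c) and (d) are necessary by Lemmas~\ref{convex} and~\ref{lsc}.

Conversely, assume (a)--(d). Since $Z$ is $\sigma$-compact, $\Omega^\cc$ and $\Omega$ have gauges $\phi^\cc\le\phi$. Define tame spaces as in Section 2.5, with the present $Z$. As shown there, it suffices to prove \eqref{claim}.

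Let $z_0=(k_0,t_0)\notin\Omega^\cc$ and $N\in\NN$. Then $k_0<2$ by (a). Apply Lemma~\ref{affine} and then Lemma~\ref{choice} to $\Omega^\cc$ and $\phi^\cc$. By Lemma~\ref{LA}, the space $\mathfrak A$ with $d=\min\{d_0,2\}$ is tame, and $c^\cc_{\mathfrak A}(z_0)\gtrsim N$.

If $z_0\notin\Omega$, then $k_0<3$, and we apply the same two lemmas to $\Omega$ and $\phi$. Since $\one\notin\mathcal T$, Lemma~\ref{LB} is available for every $a$. It shows that $\mathfrak B$ with $d=\min\{d_0,3\}$ is tame, and $c_{\mathfrak B}(z_0)\gtrsim N$. \qed

\section{Results for best constants}

Finally, we turn to the size of the weak type constants. For $u\in(0,1]$ put $w_\XX(k,u)=c_\XX(k,(1/u,1/u,\infty))$, and put $w_\XX(k,0)=1$. Define $w^\cc_\XX$ in the same way from $c^\cc_\XX$. Consider the following conditions on functions $\gamma^\cc,\gamma\colon[1,\infty)\times[0,1]\to[0,\infty]$:
\begin{enumerate}[label=(\Alph*)]
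\item both are lower semicontinuous, non-increasing in $k$, convex in $u$, and zero for $u=0$;
\item $\gamma^\cc\le\gamma$, $\gamma^\cc=0$ for $k\ge2$, and $\gamma=0$ for $k\ge3$.
\end{enumerate}

\begin{theorem}\label{T3}
For every bounded metric measure space $\XX$ there are $\gamma^\cc$ and $\gamma$ satisfying {\rm(A)} and {\rm(B)} such that
\begin{equation}\label{size}
w^\cc_\XX\simeq e^{\gamma^\cc}\quad\text{and}\quad w_\XX\simeq e^{\gamma}\qquad\text{on }[1,\infty)\times[0,1],
\end{equation}
with absolute constants. Conversely, for any $\gamma^\cc$ and $\gamma$ satisfying {\rm(A)} and {\rm(B)} there is a countable, bounded, non-doubling space $\XX$ for which \eqref{size} holds with absolute constants.
\end{theorem}

Here we use the original basic spaces of \cite[Lemmas 4 and 5]{K3}. For $\tau\in\NN$ and $m>1$ put $W(k,u)=\max\{1,\tau^um^{u-1}\}$ if $k<d$, and $W(k,u)=1$ if $k\ge d$. Those lemmas provide finite spaces $\mathfrak S_{\tau,d,m}$, $1<d\le2$, with $w^\cc\simeq w\simeq W$, and finite spaces $\mathfrak T_{\tau,d,m}$, $1<d\le3$, with $w^\cc\simeq1$ and $w\simeq W$. The constants obtained there are absolute.

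\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\XX$ be bounded, and put $g=\log w_\XX$ and $g^\cc=\log w^\cc_\XX$. Testing on a constant function gives $0\le g^\cc\le g$. Both functions are non-increasing in $k$ and, by Lemma~\ref{lsc}, lower semicontinuous. The inequality $(Mf)^p\le M(f^p)$ and the weak type $(1,1)$ bounds with constant $1$ give $g^\cc=0$ for $k\ge2$ and $g=0$ for $k\ge3$.

Let $u=(1-\theta)u_0+\theta u_1>0$ and $\|f\|_{1/u}=1$. Applying \eqref{holder} with $f_i=f^{u_i/u}$, where $f^0=1$, we obtain
\[
g(k,u)\le(1-\theta)g(k,u_0)+\theta g(k,u_1)+\log2.
\]
Let $\gamma(k,u)$ be the infimum of $(1-\theta)g(k,u_0)+\theta g(k,u_1)$ over all $\theta,u_0,u_1\in[0,1]$ with $u=(1-\theta)u_0+\theta u_1$, where $0\cdot\infty=0$. Then $\gamma(k,\cdot)$ is the greatest convex minorant of $g(k,\cdot)$, and $g-\log2\le\gamma\le g$. The minimized expression is lower semicontinuous in $(k,\theta,u_0,u_1)$, the constraint is closed, and $[0,1]^3$ is compact. Hence $\gamma$ is lower semicontinuous. Define $\gamma^\cc$ from $g^\cc$ in the same way. Then (A), (B) and \eqref{size} hold.

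Conversely, assume (A) and (B). Consider integers $\tau\ge1$, $m\ge2$ and rational numbers $d$. Let $\mathcal F$ consist of all spaces $\mathfrak S_{\tau,d,m}$ such that
\[
\tau^um^{u-1}\le6e^{\gamma^\cc(k,u)}\qquad\text{for }k<d\text{ and }u\in[0,1],
\]
and of all spaces $\mathfrak T_{\tau,d,m}$ satisfying the same condition with $\gamma$ in place of $\gamma^\cc$. This family is countable and contains the spaces with $\tau=1$. Proposition~\ref{glue} gives a space $\XX$ with $w_\XX^\cc\lesssim e^{\gamma^\cc}$ and $w_\XX\lesssim e^\gamma$.

The lower bound for $w_\XX^\cc$ is trivial where $\gamma^\cc=0$. Let $0<N<\gamma^\cc(k_0,u_0)$, so that $k_0<2$. The lower semicontinuous convex function $\gamma^\cc(k_0,\cdot)$ has an affine minorant $\ell(u)=\alpha u-\beta$ with $\ell(u_0)>N$. Since $\ell(0)\le0<\ell(u_0)$, we have $\alpha>\beta\ge0$. For $\tau=\lceil e^{\alpha-\beta}\rceil$ and $m=\lfloor e^\beta\rfloor+1$ we get
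\[
\tfrac12e^{\ell(u)}\le\tau^um^{u-1}\le2e^{\ell(u)},\qquad u\in[0,1].
\]
The compact set $\{(k,u)\in[1,2]\times[0,1]:\gamma^\cc(k,u)\le\ell(u)-1\}$ lies in $\{k>k_0\}$. Hence it lies in $\{k\ge d\}$ for some rational $d\in(k_0,2]$. Since $2e<6$, the space $\mathfrak S_{\tau,d,m}$ belongs to $\mathcal F$, and so $w^\cc_\XX(k_0,u_0)\gtrsim e^N$. Letting $N\uparrow\gamma^\cc(k_0,u_0)$ gives $w^\cc_\XX\gtrsim e^{\gamma^\cc}$. The same argument, with $\gamma$, $3$ and $\mathfrak T_{\tau,d,m}$ in place of $\gamma^\cc$, $2$ and $\mathfrak S_{\tau,d,m}$, gives $w_\XX\gtrsim e^\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{K1} D. Kosz, \emph{On relations between weak and strong type inequalities for maximal operators on non-doubling metric measure spaces}, Publ. Mat. 62 (2018), 37--54.

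\bibitem{K2} D. Kosz, \emph{On relations between weak and restricted weak type inequalities for maximal operators on non-doubling metric measure spaces}, Studia Math. 241 (2018); arXiv:1809.08038.

\bibitem{K3} D. Kosz, \emph{On relations between weak and strong type inequalities for modified maximal operators on non-doubling metric measure spaces}, Forum Math. 31 (2019); numbering as in arXiv:1903.11897.

\bibitem{K4} D. Kosz, \emph{Maximal operators on Lorentz spaces in non-doubling setting}, Math. Z. 298 (2021); numbering as in arXiv:1903.12013.

\bibitem{K5} D. Kosz, \emph{Boundedness properties of maximal operators on Lorentz spaces}, Ann. Fenn. Math. 48 (2023), 515--535; numbering as in arXiv:1905.03232.

\bibitem{K6} D. Kosz, \emph{Maximal operators in nondoubling metric measure spaces}, doctoral dissertation, Wroc\l aw University of Science and Technology, revised version, 2021; arXiv:2110.12920.

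\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1998), 463--487.

\bibitem{Sa} Y. Sawano, \emph{Sharp estimates of the modified Hardy--Littlewood maximal operator on the nonhomogeneous space via covering lemmas}, Hokkaido Math. J. 34 (2005), 435--458.

\bibitem{St1} K. Stempak, \emph{Modified Hardy--Littlewood maximal operators on nondoubling metric measure spaces}, Ann. Acad. Sci. Fenn. Math. 40 (2015), 443--448.

\bibitem{St2} K. Stempak, \emph{Examples of metric measure spaces related to modified Hardy--Littlewood maximal operators}, Ann. Acad. Sci. Fenn. Math. 41 (2016).

\bibitem{Te} Y. Terasawa, \emph{Outer measures and weak type $(1,1)$ estimates of Hardy--Littlewood maximal operators}, J. Inequal. Appl. (2006), Article ID 15063.

\end{thebibliography}

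\end{document}
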